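\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ind}[1]{\mathbf 1[#1]}

\title{Is an Attack Oracle Enough\\ for Agnostic Robust Learning?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adversarially robust classifier must be correct on every allowed perturbation of its input. Montasser, Hanneke, and Srebro (2021) asked how to learn one when the allowed perturbations are unknown and accessible only through an attack oracle. In the agnostic binary setting, they either lose a factor of $2$ in the risk or use an exponential number of oracle calls. We determine the factor that polynomially many calls can achieve: with $k$ labels, it is exactly $2-2/k$. For every class of Littlestone dimension $L$, we obtain robust risk $(2-2/k)\OPT+\eps$ with $\widetilde O(L/\eps^2)$ calls, and we show that any smaller factor requires $2^{\Omega(L)}$ calls in the worst case. For binary labels, the factor of $2$ therefore disappears, and our number of calls is optimal up to logarithmic factors. We also give a binary learner with optimal sample complexity whose number of calls is linear in each of the Littlestone and dual VC dimensions.
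\end{abstract}

\section{Introduction}

In adversarially robust learning, a test input may be altered before it is classified. A spam filter receives reworded messages, and an image classifier receives pictures with changes that a person would not notice. The learner is judged on the worst allowed alteration.

Formally, each instance $x$ has a perturbation set $\cU(x)$. A classifier is robustly correct on $(x,y)$ if it predicts $y$ throughout $\cU(x)$. The goal is to compete with $\OPT$, the smallest probability of a robust error in a given class $\cH$. When $\cU$ is known and labels are binary, this needs no more samples than ordinary PAC learning~\cite{Mon26,HS26}.

It is often easier to attack a classifier than to describe every allowed attack. For this reason, Montasser, Hanneke, and Srebro~\cite{MHS21} studied learners that access $\cU$ only through a \emph{perfect attack oracle}. Given a classifier and an example, the oracle returns a misclassified perturbation or reports that none exists. They showed that a binary class is learnable in this model exactly when its Littlestone dimension $L$ is finite, and studied how many examples and calls are needed.

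If $\OPT=0$, the learner can pass the returned perturbations to an online algorithm, and polynomially many calls suffice. If $\OPT>0$, it must also decide which examples to give up. Here \cite{MHS21} obtain risk $2\OPT+\eps$ with $\widetilde O(L^2/\eps^4)$ calls, or risk $\OPT+\eps$ with a number of calls exponential in the dimensions of the class. Their results leave the following question open.
\begin{center}
\textbf{Do polynomially many attacks suffice to match the best robust classifier?}
\end{center}

The answer is yes for two labels and no for three or more. With $k$ labels, the best approximation ratio attainable with polynomially many calls is $2-2/k$.

We first study an online problem in which predictions are distributions over labels, and the loss is the largest probability of error over the perturbation set. This loss is convex. Although the oracle accepts only ordinary classifiers, a few calls make it reveal a perturbation that nearly attains the loss. We can thus minimize the convex loss and round once at the end. Rounding costs a factor of $2-2/k$, and our lower bound shows that no other method does better.

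\paragraph{Our Contributions.} We prove the following.
\begin{itemize}
\item For any number of labels $k$, robust risk $(2-2/k)\OPT+\eps$ is attainable with $\widetilde O(L/\eps^2)$ examples and calls.
\item Every smaller ratio requires $2^{\Omega(L)}$ calls for some class, even if the learner knows the data distribution and has unlimited computation.
\item For binary labels, $\Omega(L/\eps^2)$ calls are necessary in the worst case. The optimal sample size $O(d/\eps^2)$ is attainable with $\widetilde O(d^\star L/\eps^5)$ calls, where $d$ and $d^\star$ are the VC and dual VC dimensions.
\end{itemize}

\subsection{Related Work}
Three lines of research are relevant to our results.

\paragraph{(I) Unknown perturbation sets.}
The closest work is \cite{MHS21}. Their factor-$2$ learner uses $m=O((L\log(1/\eps)+\log(1/\delta))/\eps^2)$ examples and $O(m^2)$ calls. With the same sample size, we obtain factor $1$ using $O(m\log(1/\eps))$ calls. Suppressing the dependence on $\eps$ and $\delta$, their factor-$1$ learner uses $\widetilde O(d\,d^{\star2})$ examples and $2^{\widetilde O(d^2d^{\star2})}L$ calls. Montasser~\cite{Mon26} reduced the corresponding realizable bound to $\mathrm{poly}(d,d^\star)L$ calls. Lechner, Pathak, and Urner~\cite{LPU23} consider perturbation maps from a known family, whereas we allow arbitrary maps.

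\paragraph{(II) Robust empirical risk minimization.}
VC classes are robustly learnable, but only improperly in general~\cite{MHS19}. Montasser~\cite{Mon26} and Hanneke and Shaeiri~\cite{HS26} obtain sample sizes linear in $d$ by bagging robust empirical risk minimizers. Their agnostic learners minimize the empirical robust risk over $\cH$, which can take exponentially many attack calls (Section~\ref{sec:lower}). Our sample-optimal learner adapts the binomial bagging, leave-one-out analysis, and learned threshold of \cite{HS26}, with a convex relaxation in place of that minimization. It also uses the martingale argument of \cite{ACSZ23} and the sparsification of \cite{MY16}.

\paragraph{(III) Relaxation and rounding.}
Feige, Mansour, and Schapire~\cite{FMS15} studied the convex loss we use, for known finite perturbation sets. Our experts follow the constructions of \cite{BPS09,HMRST23} for agnostic online learning. The constant $2-2/k$ is familiar from vertex cover in $k$-colorable graphs~\cite{Hoc83}, and our rounding is a threshold version of that idea. Our lower bound uses intersecting set families, in the spirit of hardness proofs for vertex cover~\cite{DS05}, but needs no complexity assumption.

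\section{Model}

Let $\cX$ be an instance space, let $\cY=[k]$ with $k\ge2$, and let $\cH\subseteq\cY^\cX$ be a class known to the learner. Examples are drawn independently from an unknown distribution $\cD$ on $\cX\times\cY$. We make the usual measurability assumptions and take $\eps,\delta\in(0,1/2)$.

\paragraph{Perturbation Sets.}
An unknown map $\cU$ assigns to each $x$ a set $\cU(x)\subseteq\cX$ containing $x$. For a classifier $f:\cX\to\cY$, define
\[
\ell(f;x,y)=\ind{\exists z\in\cU(x):f(z)\ne y},\qquad
R(f)=\E_{\cD}\,\ell(f;x,y),\qquad
\OPT=\inf_{h\in\cH}R(h).
\]

\paragraph{Attack Oracle.}
A call consists of any classifier $f$ and any pair $(x,y)$. The oracle answers ``robust'' if $\ell(f;x,y)=0$. Otherwise it returns some $z\in\cU(x)$ with $f(z)\ne y$. As in \cite{MHS21}, the answer is an arbitrary fixed function of the call.

\paragraph{Dimensions.}
Consider a complete binary tree with an instance at each internal node and two distinct labels on the edges leaving that node. The tree is shattered if every root-to-leaf path is consistent with some $h\in\cH$. The Littlestone dimension $L$ is the largest depth of a shattered tree, and we assume $1\le L<\infty$. For binary classes, $d\le L$ is the VC dimension and $d^\star$ is the VC dimension of $\{h\mapsto h(x):x\in\cX\}$.

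\paragraph{Learner's Objective.}
The learner may be randomized and may output any classifier $f$. It achieves \emph{ratio} $c$ if, for every $\cD$, $\cU$, and valid oracle, $R(f)\le c\cdot\OPT+\eps$ with probability at least $1-\delta$. We count examples and calls, and place no limit on computation.

\subsection{Summary of Results}
Write $c_k=2-2/k$.
\begin{itemize}
\item Ratio $c_k$ is achievable with $\widetilde O(L/\eps^2)$ calls (Theorem~\ref{thm:upper}). Any fixed smaller ratio needs $\Omega(2^{L/2}/\sqrt L)$ calls in the worst case (Theorem~\ref{thm:lower}).
\item For $k=2$, ratio $1$ is achievable with optimal sample size and $\mathrm{poly}(d^\star,L,1/\eps)$ calls (Theorem~\ref{thm:sample}). It needs $\Omega(L/\eps^2)$ calls in the worst case, regardless of the sample size (Theorem~\ref{thm:calls}).
\end{itemize}

\section{Online Learning with Fractional Predictors}\label{sec:online}

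Both of our learners are built on the online algorithm in this section. A \emph{fractional predictor} $p$ assigns to each $z\in\cX$ a probability vector $(p_y(z))_{y\in\cY}$.

\begin{definition}[Fractional Robust Loss]
For a fractional predictor $p$, let
\[
\lambda(p;x,y)=\sup_{z\in\cU(x)}\bigl(1-p_y(z)\bigr),
\qquad \Lambda(p)=\E_{\cD}\,\lambda(p;x,y).
\]
\end{definition}
This loss agrees with $\ell$ on classifiers. It is a supremum of affine functions of $p$, so it is convex.

\subsection{Finding a Nearly Worst Perturbation}

The oracle need not return the most damaging perturbation. We force it to come close by running a binary search over the level sets of $p_y$.

\begin{algorithm}[ht]
\caption{$\mathsf{Probe}(p,x,y,q)$}\label{alg:probe}
\begin{algorithmic}[1]
\STATE Set $v_-\gets0$, $v_+\gets1$, and $z\gets x$.
\FOR{$q$ steps}
\STATE Set $v\gets(v_-+v_+)/2$.
\STATE Let $g(w)=y$ if $1-p_y(w)\le v$, and let $g(w)$ be a fixed other label otherwise.
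\STATE Call the oracle on $g$ and $(x,y)$.
\STATE If it answers ``robust'', set $v_+\gets v$. Otherwise set $v_-\gets v$ and let $z$ be its answer.
\ENDFOR
\STATE Return $z$ and $\widehat\lambda=v_+$.
\end{algorithmic}
\end{algorithm}

Every step preserves $z\in\cU(x)$, $1-p_y(z)\ge v_-$, and $\lambda(p;x,y)\le v_+$. Hence, after $q$ calls,
\begin{equation}\label{eq:probe}
\widehat\lambda-2^{-q}\ \le\ 1-p_y(z)\ \le\ \lambda(p;x,y)\ \le\ \widehat\lambda .
\end{equation}

\subsection{Regret Bound}

A \emph{$(B,\gamma)$-learner} is a map $\cA$ from finite labeled sequences to fractional predictors with the following property. When it is run online on a sequence $(z_t,y_t)$ consistent with some $h\in\cH$, its prediction $p_t$ has $1-p_{t,y_t}(z_t)>\gamma$ in at most $B$ rounds. The Standard Optimal Algorithm is an $(L,0)$-learner for any number of labels~\cite{Lit88,DSBS15}.

Algorithm~\ref{alg:online} runs one copy of $\cA$ for each guess $I$ of the rounds on which it should be updated. Only the weighted average of the copies is probed, so the number of calls does not depend on the number of copies.

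\begin{algorithm}[ht]
\caption{Reduction from fractional robust learning to realizable online learning}\label{alg:online}
\begin{algorithmic}[1]
\STATE \textbf{Input:} a $(B,\gamma)$-learner $\cA$, integers $T\ge B\ge1$, and precision $q$.
\STATE \textbf{Initialization:} $\mathcal I=\{I\subseteq[T]:|I|\le B\}$, weights $w_I=1$, and $\eta=\sqrt{8\ln|\mathcal I|/T}$.
\FOR{$t=1,\dots,T$}
\STATE For each $I\in\mathcal I$, let $p^I_t=\cA\bigl((z_s,y_s)_{s\in I,\,s<t}\bigr)$.
\STATE \underline{Prediction}: $p_t=\sum_I w_Ip_t^I\big/\sum_Iw_I$.
\STATE Receive $(x_t,y_t)$ and obtain $z_t$ from $\mathsf{Probe}(p_t,x_t,y_t,q)$.
\STATE \underline{Update}: $w_I\gets w_I\exp\bigl(-\eta(1-p^I_{t,y_t}(z_t))\bigr)$ for each $I$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Fractional regret]\label{thm:online}
Algorithm~\ref{alg:online} makes $qT$ calls. For every sequence of examples and every $h\in\cH$,
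\[
\frac1T\sum_{t=1}^T\lambda(p_t;x_t,y_t)\le
\frac1T\sum_{t=1}^T\ell(h;x_t,y_t)+2^{-q}+\gamma+2\sqrt{\frac{B\ln(eT/B)}{T}} .
\]
\end{theorem}
The proof is in Appendix~\ref{app:online}.

\section{The Optimal Approximation Ratio}\label{sec:ratio}

We now turn fractional predictors into classifiers, and then show that the loss in this step is unavoidable.

\subsection{Upper Bound}

\begin{theorem}[Upper bound on the ratio]\label{thm:upper}
For every $k\ge2$ and every class of Littlestone dimension $L$, there is a learner that achieves ratio $2-2/k$ using
\[
m=O\!\left(\frac{L\log(1/\eps)+\log(1/\delta)}{\eps^2}\right)
\]
examples and $O(m\log(1/\eps))$ calls. The hidden constants do not depend on $k$.
\end{theorem}

The learner averages the predictions of Algorithm~\ref{alg:online} and rounds the average. Rounding to the most likely label can double the loss, because an example with $\lambda=1/2$ may be lost whatever its label is. We instead favor one label. For $a\in\cY$ and $u\in(0,1/2)$, define
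\[
f_{a,u}(z)=\begin{cases}
b&\text{if } b\ne a\text{ and }p_b(z)>1-u,\\
a&\text{if there is no such } b.
\end{cases}
\]
At most one $b$ qualifies, since $1-u>1/2$. A uniformly random pair $(a,u)$ loses a factor of at most $c_k$ in expectation, and a small validation sample finds a good pair.

\begin{lemma}[Rounding]\label{lem:round}
Given a fractional predictor $p$, one can use $O(\log(1/\delta)/\eps^2)$ fresh examples, with $O(\log(1/\eps))$ calls for each, to find a classifier $f$ such that $R(f)\le c_k\Lambda(p)+\eps$ with probability at least $1-\delta$.
\end{lemma}
We prove the lemma and the theorem in Appendices~\ref{app:round} and~\ref{app:upper}.

\subsection{Lower Bound}\label{sec:lower}

\begin{theorem}[Lower bound on the ratio]\label{thm:lower}
Let $k\ge2$, $L\ge1$, $N=2^L$, and $s=\lceil\sqrt{2N\ln N}\rceil$. There are a class of $N$ hypotheses with Littlestone dimension $L$ and a distribution $\cD$ with the following property. For every learner that makes at most $N/(4s)$ calls, there are a perturbation map with $\OPT\le1/2$ and a valid oracle for which the output $f$ satisfies
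\[
R(f)\ge1-\frac1k-\frac{5s}{N}
\]
with probability at least $1/2$. This holds even if the learner knows $\cD$.
\end{theorem}

Fix $0\le c<c_k$ and $\eps=(c_k-c)/4$. For large $L$, the risk in the theorem exceeds $c/2+\eps$. Thus ratio $c$ needs $\Omega(2^{L/2}/\sqrt L)$ calls. The obstacle is the number of calls alone: for a finite class, testing every hypothesis on every training example achieves ratio $1$.

In the construction, an example with label $y$ comes with a random set $A$ of hypotheses. Its perturbations are the points on which all but at most $s$ members of $A$ predict $y$. Two examples with different labels then conflict whenever their sets are nearly disjoint. As a result, any classifier is robust on essentially one label only.

We then choose a secret hypothesis $h_j$ and never allow it to be one of the $s$ exceptions. It becomes robust on half of the examples. Each oracle answer excludes at most $s$ values of $j$, so the learner is unlikely to notice the change. The proof is in Appendix~\ref{app:lower}. It also shows that finding a robust empirical risk minimizer in $\cH$ can take exponentially many calls, even for $k=2$.

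\section{Samples and Calls for Binary Labels}\label{sec:binary}

For two labels, Theorem~\ref{thm:upper} gives ratio $1$. We now consider the cost of this guarantee. In this section $\cY=\{0,1\}$, and we identify $p$ with $p_1$, so that $\lambda(p;x,y)=\sup_{z\in\cU(x)}|p(z)-y|$.

\subsection{Upper Bound}
The sample size in Theorem~\ref{thm:upper} depends on $L$, which can be arbitrarily larger than $d$. More calls remove this dependence.

\begin{theorem}[Optimal sample size]\label{thm:sample}
For every binary class, ratio $1$ is achievable with
\[
O\!\left(\frac{d+\log(1/\delta)}{\eps^2}\right)\text{ examples}
\quad\text{and}\quad
O\!\left(\frac{(d^\star+\log(1/\delta))\,L\log^3(1/\eps)}{\eps^5}\right)\text{ calls}.
\]
\end{theorem}
This sample size is already necessary when $\cU(x)=\{x\}$, which is ordinary agnostic learning. The learner runs Algorithm~\ref{alg:online} on random subsamples and averages the results. The bagging analysis needs only two facts about each run: its output is a mixture of hypotheses from $\cH$, and its fractional loss on the subsample competes with the robust loss of every $h\in\cH$. Thus no run has to find the best hypothesis. The proof is in Appendix~\ref{app:sample}.

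\subsection{Lower Bound}
\begin{theorem}[Lower bound on calls]\label{thm:calls}
For every $L\ge1$ and $\eps\le1/22$, there is a binary class of Littlestone dimension $L$ for which ratio $1$ with $\delta<1/4$ requires $\Omega(L/\eps^2)$ calls, even if $\cD$ is known.
\end{theorem}
We place $L$ biased coins inside the perturbation map, so that examples reveal nothing about them and a call reveals at most one toss. See Appendix~\ref{app:calls}.

\section{Discussion and Future Directions}

With two labels, an attack oracle suffices to match the best robust hypothesis, and the worst-case number of calls is $\widetilde\Theta(L/\eps^2)$. With $k\ge3$ labels, a learner must accept a factor of $2-2/k$ or make exponentially many calls on some classes.

Several questions remain. Our binary bounds on calls differ by a factor of $\log^2(1/\eps)$ at constant confidence. The dimension $d^\star$ in Theorem~\ref{thm:sample} can be exponential in $d$, and we do not know whether the optimal sample size is compatible with $\mathrm{poly}(L,1/\eps)$ calls. Finally, Algorithm~\ref{alg:online} maintains exponentially many experts, so efficient implementations for specific classes would be of interest.

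\appendix

\section{Omitted Proofs from Section~\ref{sec:online}}

\subsection{Proof of Theorem~\ref{thm:online}}\label{app:online}
\begin{proof}
Write $e_t=1-p_{t,y_t}(z_t)$ and $e_t^I=1-p^I_{t,y_t}(z_t)$. Then $e_t$ is the weighted average of the losses $e_t^I\in[0,1]$. The bound for exponential weights~\cite[Theorem~2.2]{CL06} holds for every loss sequence, and $|\mathcal I|\le(eT/B)^B$. Therefore
\begin{equation}\label{eq:hedge}
\sum_t e_t\le\min_{I\in\mathcal I}\sum_te_t^I+\sqrt{\tfrac12TB\ln(eT/B)} .
\end{equation}

Fix $h\in\cH$ and the realized sequence $(z_t,y_t)_{t\le T}$. Build a set $I$ in order of time, including $t$ exactly when $h(z_t)=y_t$ and $e_t^I>\gamma$. This is well defined because $p_t^I$ depends only on $I\cap[t-1]$. The subsequence indexed by $I$ is consistent with $h$, and $\cA$ has loss greater than $\gamma$ on each of its rounds. Hence $|I|\le B$.

In any round outside $I$, either $e_t^I\le\gamma$ or $h(z_t)\ne y_t$. The second case implies $\ell(h;x_t,y_t)=1$, since $z_t\in\cU(x_t)$. Thus
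\[
\sum_te_t^I\le\sum_t\ell(h;x_t,y_t)+\gamma T+B .
\]
By \eqref{eq:probe}, $\lambda(p_t;x_t,y_t)\le e_t+2^{-q}$. Combine these bounds with \eqref{eq:hedge} and use $B\le\sqrt{TB\ln(eT/B)}$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:ratio}}

Here and in Appendix~\ref{app:binary}, we use two standard facts about a class $\cF$ of binary functions with VC dimension at most $v$, where $v\ge1$~\cite{DL01}. First, $O((v+\log(1/\delta))/\eps^2)$ independent samples estimate all means in $\cF$ to within $\eps$, with probability at least $1-\delta$. Second, for any points $w_1,\dots,w_t$ and independent uniform signs $\sigma_i$,
\begin{equation}\label{eq:rad}
\E\sup_{g\in\cF}\sum_{i=1}^t\sigma_ig(w_i)=O(\sqrt{vt}).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}
\begin{proof}
For $r\in[0,1]$, define
\[
\phi_{a,u}(r,y)=\begin{cases}\ind{r\ge u}&\text{if }y\ne a,\\ \ind{r>1-u}&\text{if }y=a.\end{cases}
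\]
We claim that $\ell(f_{a,u};x,y)\le\phi_{a,u}(r,y)$ whenever $r\ge\lambda(p;x,y)$. Take any $z\in\cU(x)$, so that $p_y(z)\ge1-r$. If $y\ne a$ and $r<u$, then $p_y(z)>1-u$ and $f_{a,u}(z)=y$. If $y=a$ and $r\le1-u$, then $p_a(z)\ge u$. No other label then has probability above $1-u$, so $f_{a,u}(z)=a$. This proves the claim.

\paragraph{A random pair.}
For independent uniform $a\in[k]$ and $u\in(0,1/2)$,
\[
\E_{a,u}\,\phi_{a,u}(r,y)=\Bigl(1-\frac1k\Bigr)\min\{2r,1\}+\frac1k\max\{2r-1,0\}\le c_kr .
\]
Equality holds for $r\le1/2$, and beyond that point the slope is $2/k\le c_k$.

\paragraph{Selecting a pair.}
Let $q=\lceil\log_2(4/\eps)\rceil$, and let $\widehat\lambda(x,y)$ be the value returned by $\mathsf{Probe}(p,x,y,q)$. It is a fixed function of $(x,y)$. Put $\Phi(a,u)=\E_\cD\,\phi_{a,u}(\widehat\lambda(x,y),y)$. By \eqref{eq:probe} and the preceding bounds,
\[
R(f_{a,u})\le\Phi(a,u),\qquad \inf_{a,u}\Phi(a,u)\le c_k\Lambda(p)+\eps/2 .
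\]
Observe that
\[
\phi_{a,u}(r,y)=\ind{r\ge u}-\ind{y=a,\ u\le r\le1-u}.
\]
In each of the two families on the right, any two sets are nested or disjoint, so the VC dimension is at most $1$. Thus $O(\log(1/\delta)/\eps^2)$ examples estimate every $\Phi(a,u)$ to within $\eps/4$, with probability at least $1-\delta$. A pair that minimizes the empirical estimate then satisfies $R(f_{a,u})\le c_k\Lambda(p)+\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
\begin{proof}
Let $\alpha=\eps/20$ and fix $h\in\cH$ with $R(h)\le\OPT+\alpha$. Run Algorithm~\ref{alg:online} on independent examples, using the Standard Optimal Algorithm, $q=\lceil\log_2(1/\alpha)\rceil$, and
\[
T=\left\lceil C\,\frac{L\ln(1/\alpha)+\ln(1/\delta)}{\alpha^2}\right\rceil
\]
for a sufficiently large absolute constant $C$. The additive term in Theorem~\ref{thm:online} is then at most $2\alpha$.

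Since $p_t$ depends only on earlier examples, the variables
\[
\bigl(\Lambda(p_t)-R(h)\bigr)-\bigl(\lambda(p_t;x_t,y_t)-\ell(h;x_t,y_t)\bigr)
\]
are martingale differences of absolute value at most $2$. By Azuma's inequality, their average is at most $\alpha$ with probability at least $1-\delta/2$. On this event, convexity shows that $\bar p=\frac1T\sum_tp_t$ satisfies
\[
\Lambda(\bar p)\le\frac1T\sum_t\Lambda(p_t)\le R(h)+3\alpha\le\OPT+4\alpha .
\]
Apply Lemma~\ref{lem:round} to $\bar p$ with parameters $\eps/2$ and $\delta/2$. The resulting risk is at most $c_k\OPT+8\alpha+\eps/2\le c_k\OPT+\eps$. Each example in either stage uses $O(\log(1/\eps))$ calls.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
\begin{proof}
The space $\cX$ consists of the vectors $z\in[k]^N$ and one further point $x_{A,y}$ for each $A\subseteq[N]$ and $y\in[k]$. Let $\cH=\{h_1,\dots,h_N\}$, where
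\[
h_i(z)=z_i,\qquad h_i(x_{A,y})=y .
\]
The Littlestone dimension is at most $\log_2N=L$. It equals $L$ because the $L$ vectors that encode the binary digits of $i-1$, using two of the labels, are shattered. Let $\cD$ be uniform on the examples $(x_{A,y},y)$.

For a vector $z$, define its exception set $E_{A,y}(z)=\{i\in A:z_i\ne y\}$. Define a reference map $\cU_0$ and maps $\cU_1,\dots,\cU_N$ by
\begin{align*}
\cU_0(x_{A,y})&=\{x_{A,y}\}\cup\{z:|E_{A,y}(z)|\le s\},\\
\cU_j(x_{A,y})&=\{x_{A,y}\}\cup\{z:|E_{A,y}(z)|\le s,\ j\notin E_{A,y}(z)\}.
\end{align*}
Every map sends a vector $z$ to $\{z\}$. Write $R_j$ for the risk under $\cU_j$. For $j\ge1$, the hypothesis $h_j$ is robustly correct under $\cU_j$ whenever $j\in A$, so $R_j(h_j)\le1/2$.

Fix an order on the finite set $\cX$. The oracle $O_j$ returns the first misclassified point of $\cU_j(x)$, if there is one.

\paragraph{Step 1: Every classifier has large risk under $\cU_0$.}
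We use the following fact: two subsets of $\{0,1\}^N$, each of density at least $1/N$, contain a pair of points at Hamming distance at most $\sqrt{2N\ln N}$. To see this, let $F$ be the distance from a uniform point to the first set. McDiarmid's inequality bounds each of $\Pr[F\le\E F-t]$ and $\Pr[F\ge\E F+t]$ by $e^{-2t^2/N}$. The first bound gives $\E F\le\sqrt{N\ln N/2}$. The second gives a point of the other set with $F\le\E F+\sqrt{N\ln N/2}$.

Fix a classifier $f$. Let $\cF_y$ be the family of sets $A$ for which $f$ is robustly correct on $(x_{A,y},y)$ under $\cU_0$. Suppose $a\ne b$, $A\in\cF_a$, and $A'\in\cF_b$. The vector $z$ that equals $a$ on $A$ and $b$ elsewhere has
\[
E_{A,a}(z)=\emptyset,\qquad E_{A',b}(z)=A\cap A' .
\]
Since $f(z)$ cannot equal both $a$ and $b$, we have $|A\cap A'|>s$. Hence $A$ and $[N]\setminus A'$ are at Hamming distance greater than $s$. By the fact above, $\cF_a$ and $\cF_b$ cannot both have density at least $1/N$. It follows that
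\begin{equation}\label{eq:null}
R_0(f)\ge\Bigl(1-\frac1k\Bigr)\Bigl(1-\frac1N\Bigr)\ge1-\frac1k-\frac1N .
\end{equation}

\paragraph{Step 2: A fixed classifier gains little under most $\cU_j$.}
Since $\cU_j(x)\subseteq\cU_0(x)$, we have $R_0(f)-R_j(f)\ge0$. For each example on which $f$ fails under $\cU_0$, fix a misclassified perturbation. It remains a perturbation under $\cU_j$ for all but at most $s$ values of $j$. So for uniform $j\in[N]$, the mean of $R_0(f)-R_j(f)$ is at most $s/N$. By Markov's inequality and \eqref{eq:null}, at least three quarters of the indices $j$ satisfy
\begin{equation}\label{eq:planted}
R_j(f)\ge R_0(f)-\frac{4s}N\ge1-\frac1k-\frac{5s}N .
\end{equation}

\paragraph{Step 3: The learner behaves identically for most $j$.}
Fix the learner's coins and examples, whose law does not depend on $j$. Run it with $O_0$, stopping with an arbitrary output if it would exceed its budget. Let $f$ be the output.

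An answer ``robust'' from $O_0$ is also the answer of every $O_j$. If $O_0$ returns a point, then $O_j$ returns the same point unless it was removed from the perturbation set. This happens for at most $s$ indices $j$. There are at most $N/(4s)$ calls, so for at least three quarters of the indices, the run with $O_j$ is identical and outputs $f$.

For at least half of the indices, both this conclusion and \eqref{eq:planted} hold. Averaging over the coins and examples gives one $j$ for which they hold with probability at least $1/2$.
\end{proof}

Under $\cU_j$, each $h_i$ with $i\ne j$ fails on every example $(x_{A,y},y)$, as witnessed by a vector that differs from $y$ only in coordinate $i$. Thus $h_j$ is the unique robust empirical risk minimizer once some training example has $j\in A$. By Step~3, for uniform $j$, a procedure with at most $N/(4s)$ calls outputs $h_j$ with probability at most $1/4+1/N$. This proves the last claim of Section~\ref{sec:lower}.

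\section{Omitted Proofs from Section~\ref{sec:binary}}\label{app:binary}

\subsection{Proof of Theorem~\ref{thm:sample}}\label{app:sample}

We use the following result of Hanneke, Livni, and Moran~\cite[Section~6]{HLM21}. For every binary class and every $\gamma\in(0,1/2)$, there is a $(B,\gamma)$-learner with $B=O((L/\gamma)\log(1/\gamma))$ whose predictions are mixtures of hypotheses from $\cH$. On inconsistent sequences, we let it output a fixed member of $\cH$.

\begin{proof}
Let $\alpha=\eps/20$ and fix $h^\star\in\cH$ with $R(h^\star)\le\OPT+\alpha$. We write $\xi=(x,y)$ for an example.

\paragraph{Step 1: Fitting a subsample.}
Instantiate Algorithm~\ref{alg:online} with the learner above, $\gamma=\alpha$, and $q=\lceil\log_2(1/\alpha)\rceil$. Choose $T=O(L\log^2(1/\alpha)/\alpha^3)$ so that the additive term in Theorem~\ref{thm:online} is at most $3\alpha$. Each $p_t$ is a mixture of hypotheses from $\cH$.

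For a finite multiset $S$, define $\mathsf{Fit}(S)$ as follows. Run the algorithm on $T$ independent uniform draws from $S$, choose $t\in[T]$ uniformly, and return a hypothesis drawn from the mixture $p_t$. If $S$ is empty, return a fixed hypothesis. Let $a_S(z)$ be the expected prediction of the returned hypothesis at $z$. Taking expectations in Theorem~\ref{thm:online} and using convexity gives
\begin{equation}\label{eq:fit}
\sum_{\xi\in S}\lambda(a_S;\xi)\le\sum_{\xi\in S}\ell(h^\star;\xi)+3\alpha|S| .
\end{equation}
Let $b_S=\E_I\,a_{S_I}$, where the subsample $S_I$ keeps each occurrence in $S$ independently with probability $1/2$. Both $a_S$ and $b_S$ depend only on the multiset $S$.

\paragraph{Step 2: A leave-one-out bound.}
This step follows \cite{HS26}. Let $S=(\xi_1,\dots,\xi_t)$, and let $S^{-i}$ omit the $i$-th occurrence. We claim that, for an absolute constant $C$,
\begin{equation}\label{eq:loo}
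\sum_{i=1}^t\lambda(b_{S^{-i}};\xi_i)\le\sum_{i=1}^t\ell(h^\star;\xi_i)+3\alpha t+C\sqrt{dt} .
\end{equation}
Fix arbitrary points $z_i\in\cU(x_i)$. For uniform $I\subseteq[t]$, let $e_i(I)=|a_{S_I}(z_i)-y_i|$. Set $\sigma_i=1$ if $i\notin I$ and $\sigma_i=-1$ otherwise. Since $r\mapsto|r-y_i|$ is affine on $[0,1]$,
\[
\sum_i|b_{S^{-i}}(z_i)-y_i|
=2\,\E\sum_{i\notin I}e_i(I)
=2\,\E\sum_{i\in I}e_i(I)+2\,\E\sum_i\sigma_ie_i(I).
\]
By \eqref{eq:fit}, the first term on the right is at most $\sum_i\ell(h^\star;\xi_i)+3\alpha t$. Because $a_{S_I}$ is a mixture of hypotheses, the second is at most
\[
2\,\E\sup_{h\in\cH}\sum_i\sigma_i|h(z_i)-y_i|\le C\sqrt{dt},
\]
by \eqref{eq:rad}. Taking the supremum over $z_1,\dots,z_t$ proves \eqref{eq:loo}.

\paragraph{Step 3: High probability.}
We use forward and backward martingales, as in \cite{ACSZ23,HS26}. Draw $\xi_1,\dots,\xi_{2n}$ from $\cD$. For $n<t\le2n$, let
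\[
b_t=b_{(\xi_1,\dots,\xi_{t-1})},\qquad
W_t=\lambda(b_t;\xi_t)-\ell(h^\star;\xi_t)\in[-1,1].
\]
In the forward direction, $\E[W_t\mid\xi_1,\dots,\xi_{t-1}]=\Lambda(b_t)-R(h^\star)$.

For the backward direction, let $\cG_t$ be generated by the multiset $\{\xi_1,\dots,\xi_t\}$ and the sequence $\xi_{t+1},\dots,\xi_{2n}$. Then $\cG_t\subseteq\cG_{t-1}$, and $W_t$ is $\cG_{t-1}$-measurable. Given $\cG_t$, the example $\xi_t$ is a uniform occurrence in the multiset. So \eqref{eq:loo} gives
\[
\E[W_t\mid\cG_t]\le3\alpha+C\sqrt{d/n}.
\]
Apply Azuma's inequality in each direction. With probability at least $1-\delta/3$, the average $\bar b=\frac1n\sum_{t=n+1}^{2n}b_t$ satisfies
\[
\Lambda(\bar b)\le\frac1n\sum_{t=n+1}^{2n}\Lambda(b_t)
\le R(h^\star)+3\alpha+O\!\left(\sqrt{\frac{d+\log(1/\delta)}n}\right).
\]
A suitable $n=O((d+\log(1/\delta))/\alpha^2)$ makes this at most $\OPT+5\alpha$.

\paragraph{Step 4: The learner.}
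The learner does not compute $\bar b$. It repeats the following experiment $M$ times independently: choose $t\in\{n+1,\dots,2n\}$ uniformly, keep each of $\xi_1,\dots,\xi_{t-1}$ with probability $1/2$, and run $\mathsf{Fit}$ on the kept examples. Let $p$ be the average of the $M$ returned hypotheses.

Given the training sample, these hypotheses are independent draws from a distribution on $\cH$ whose mean prediction is $\bar b$. By uniform convergence for the dual class, $M=O((d^\star+\log(1/\delta))/\alpha^2)$ ensures $\sup_z|p(z)-\bar b(z)|\le\alpha$ with probability at least $1-\delta/3$. In that case $\Lambda(p)\le\OPT+6\alpha$.

Finally, apply Lemma~\ref{lem:round} with parameters $\eps/2$ and $\delta/3$. Since $c_2=1$, the output has risk at most $\OPT+\eps$. Before rounding, the learner uses $2n$ examples and at most $MTq$ calls. Adding the cost of rounding gives the stated bounds.
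\end{proof}

\subsection{Proof of Theorem~\ref{thm:calls}}\label{app:calls}
\begin{proof}
Let $\eta=11\eps$ and let $M$ be a large integer. The instances are $z_1,\dots,z_L$ and $x_{i,r,y}$ for $i\in[L]$, $r\in[M]$, and $y\in\{0,1\}$. For each $\sigma\in\{0,1\}^L$, the class contains a hypothesis with $h_\sigma(z_i)=\sigma_i$ and $h_\sigma(x_{i,r,y})=y$. Its Littlestone dimension is $L$. Let $\cD$ be uniform on the examples $(x_{i,r,y},y)$.

Draw $\sigma$ uniformly. Given $\sigma$, draw independent bits $\beta_{i,r,y}$, with mean $1/2+\eta$ if $y=\sigma_i$ and $1/2-\eta$ otherwise. If $\beta_{i,r,y}=1$, let $\cU(x_{i,r,y})=\{x_{i,r,y},z_i\}$. All other perturbation sets are singletons. The oracle returns the first misclassified perturbation in a fixed order.

Each call can be answered by reading at most one bit. Given $\sigma$ and the earlier reads, an unread bit has relative entropy at most $4\eta^2$ from a fair coin. By the chain rule, after $Q$ calls the output $f$ has mutual information at most $4\eta^2Q$ with $\sigma$. Let $e_i=\Pr[f(z_i)\ne\sigma_i]$. Independence of the $\sigma_i$, together with Fano's and Pinsker's inequalities, gives
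\[
2\sum_i(1/2-e_i)^2\le4\eta^2Q .
\]
Suppose $Q\le L/(200\eta^2)$, and let $W$ be the fraction of indices with $f(z_i)\ne\sigma_i$. Then $\E W\ge0.4$, and hence $\Pr[W\ge0.1]\ge1/3$.

Let $\bar\beta_{i,y}=\frac1M\sum_r\beta_{i,r,y}$. For large $M$, all $2L$ of these averages are within $\eta/20$ of their means given $\sigma$, with probability at least $11/12$. Moreover,
\[
R(f)\ge\frac1{2L}\sum_i\bar\beta_{i,1-f(z_i)},\qquad
R(h_\sigma)=\frac1{2L}\sum_i\bar\beta_{i,1-\sigma_i}.
\]
Thus, with probability at least $1/3-1/12=1/4$,
\[
R(f)-\OPT\ge\frac W2\Bigl(2\eta-\frac\eta{10}\Bigr)\ge0.095\,\eta>\eps .
\]
By averaging, some fixed perturbation map causes failure with probability at least $1/4$.
\end{proof}

\end{document}
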